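\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\dg}{\mathrm{diag}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\supp}{supp}
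\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Kac polynomials, cuspidal polynomials, and the addition of arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kac polynomials of a quiver without loops increase coefficient by coefficient when arrows are added. This holds for every dimension vector, and it holds whether one aligns the constant terms or the leading terms. We prove that the absolutely cuspidal polynomials of Bozec and Schiffmann also increase. Consequently, the intersection Betti numbers of affine quiver varieties, counted downwards from the middle degree, increase with the quiver. Both families of polynomials are moreover supermodular in the numbers of arrows. The proofs use a graded Lie algebra built from a lattice vertex algebra. Removing arrows corresponds to a surjection of these Lie algebras, and a cobracket allows us to count their generators.
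\end{abstract}

\maketitle

\section{Introduction}

The Kac polynomial $A_{Q,d}(q)$ counts the absolutely indecomposable representations of a quiver $Q$ of dimension $d$ over $\mathbb{F}_q$ \cite{Kac}. Its coefficients are nonnegative \cite{HLRV}. If we add an arrow to $Q$, then an indecomposable representation stays indecomposable when the new arrow acts by zero. So the value of $A_{Q,d}$ at a prime power cannot decrease. This paper is about whether the same is true of each coefficient.

Two cases are known. The constant term is a root multiplicity of a Kac--Moody algebra \cite{Hausel}, and it increases because adding arrows weakens the Serre relations \cite{GK}. If all entries of $d$ equal $1$, then $A_{Q,d}$ is a specialization of a Tutte polynomial \cite{AMRV}, and one can use deletion and contraction. As far as we know the general question has remained open, although we have not seen it stated as a formal conjecture. We answer it for all quivers without loops and all dimension vectors, divisible or not. Our results are as follows.
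\begin{enumerate}
\item Adding arrows increases the coefficients of Kac polynomials, read from either end.
\item Adding arrows increases the coefficients of cuspidal polynomials.
\item Both families are supermodular functions of the numbers of arrows.
\end{enumerate}

\subsection{Cuspidal polynomials and quiver varieties}
Throughout, quivers have no loops and have a fixed finite vertex set $I$. For $i\neq j$, let $a_{ij}$ be the number of arrows between $i$ and $j$ in either direction. Everything below depends only on these numbers. We write $Q\leq Q'$ if $a_{ij}\leq a'_{ij}$ for all $i\neq j$, and we set
\[
p_Q(d)=1-\sum_i d_i^2+\sum_{i<j}a_{ij}d_id_j .
\]
For polynomials, $f\leq g$ means that $g-f$ has nonnegative coefficients.

Bozec and Schiffmann \cite{BS} introduced the \emph{absolutely cuspidal polynomials} $C_{Q,d}(q)$ in order to count the primitive elements of the Hall algebra of $Q$. They are obtained from the Kac polynomials by an alternating formula, which we recall in \S\ref{ssec:cusp}. For them, even an inequality of values at prime powers is not apparent.

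These polynomials have a geometric meaning. Let $\cM_Q(d)$ be the affine variety of semisimple $d$-dimensional modules over the preprojective algebra $\Pi_Q$. Suppose that $\Pi_Q$ has a simple module of dimension $d$. Then $\dim\cM_Q(d)=2p_Q(d)$, and Davison, Hennecart and Schlegel Mejia \cite{DHS} proved that
\begin{equation}\label{eq:IH}
C_{Q,d}(q)=\sum_k \dim \IH^{2k}\big(\cM_Q(d)\big)\,q^{p_Q(d)-k}.
\end{equation}

\subsection{Main results}

\subsubsection{Kac polynomials} (See \S\ref{sec:lie}.)

\begin{Theorem}\label{thm:A}
Let $Q\leq Q'$. For every nonzero $d\in\NN^I$ we have
\[
A_{Q,d}(q)\leq A_{Q',d}(q)\qquad\text{and}\qquad q^{p_{Q'}(d)-p_Q(d)}A_{Q,d}(q)\leq A_{Q',d}(q).
\]
\end{Theorem}

A nonzero $A_{Q,d}$ has degree $p_Q(d)$, so the second inequality aligns the leading terms. For indivisible $d$, the coefficients of $A_{Q,d}$ are the Betti numbers of a smooth quiver variety \cite{CBVdB}. These Betti numbers therefore increase with the quiver, whether they are indexed upwards from degree zero or downwards from the middle degree.

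\subsubsection{Cuspidal polynomials} (See \S\ref{sec:cobracket} and \S\ref{sec:cusp}.)

\begin{Theorem}\label{thm:C}
Let $Q\leq Q'$. For every nonzero $d\in\NN^I$ we have $C_{Q,d}(q)\leq C_{Q',d}(q)$.
\end{Theorem}

A simple $\Pi_Q$-module extends by zero to a simple $\Pi_{Q'}$-module. Hence \eqref{eq:IH} gives the following.

\begin{Corollary}
Let $Q\leq Q'$, and suppose that $\Pi_Q$ has a simple module of dimension $d$. Then for all $j$,
\[
\dim\IH^{2p_Q(d)-2j}\big(\cM_Q(d)\big)\ \leq\ \dim\IH^{2p_{Q'}(d)-2j}\big(\cM_{Q'}(d)\big).
\]
\end{Corollary}

\begin{Example}
Let $K_m$ have two vertices joined by $m$ arrows, and let $d=(2,2)$. Then
\begin{align*}
A_{K_2,d}&=q+1, & A_{K_3,d}&=q^5+q^4+3q^3+3q^2+3q+1,\\
C_{K_2,d}&=q, & C_{K_3,d}&=q^5+q^4+2q^3+q^2+q.
\end{align*}
More generally $C_{K_2,(k,k)}=q$ for all $k\geq1$. By Theorem \ref{thm:C}, for all $m\geq 3$ and $k\geq 1$ the cone $\cM_{K_m}(k,k)$ has nonzero intersection cohomology in degree $\dim\cM_{K_m}(k,k)-2$. This is the largest even degree allowed for a cone.
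\end{Example}

\subsubsection{Supermodularity}
Given $Q_1$ and $Q_2$, define $Q_1\vee Q_2$ and $Q_1\wedge Q_2$ by taking the maximum and the minimum of the numbers of arrows between each pair of vertices.

\begin{Theorem}\label{thm:super}
For every nonzero $d\in\NN^I$ we have
\[
A_{Q_1,d}+A_{Q_2,d}\leq A_{Q_1\vee Q_2,d}+A_{Q_1\wedge Q_2,d},\qquad
C_{Q_1,d}+C_{Q_2,d}\leq C_{Q_1\vee Q_2,d}+C_{Q_1\wedge Q_2,d}.
\]
\end{Theorem}

To prove these theorems we use a graded Lie algebra $\fg_Q$ whose character is given by the Kac polynomials. It comes from a vertex algebra whose correlation functions are characterized by bounds on their poles. These bounds get weaker as $Q$ grows, and this produces a surjection $\fg_{Q'}\twoheadrightarrow\fg_Q$. We then show that the generators of $\fg_Q$ are counted by the cuspidal polynomials.

\subsection{Possible extensions}
We do not treat quivers with loops. The first inequality of Theorem \ref{thm:A} fails when a loop is added: for one vertex and $d=1$, the Kac polynomial changes from $1$ to $q$. We expect it to hold when the loops are kept fixed, but we have not proved this. We also do not know whether Theorem \ref{thm:C} holds with the leading terms aligned. Finally, our proofs produce linear maps and not injections of sets. They do not give a combinatorial interpretation of the coefficients.

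\subsection{Relation to other work}
Hennecart \cite{Hennecart} proved that suitably normalized Kac polynomials converge as the numbers of arrows grow. Theorem \ref{thm:A} shows that, in the absence of loops, each coefficient approaches its limit monotonically. Zveryk \cite{Zveryk} studied stabilization when the dimension vector grows instead.

Our model for the Kac polynomials is assembled from known ideas. Filtering symmetric functions by their restrictions to diagonals goes back to Feigin and Stoyanovsky \cite{FS}, and the use of tensor powers of a lattice vertex algebra goes back to Georgiev \cite{Georgiev}. Muthiah and Weekes \cite{MW} showed that, for any quiver, Hua's sum is the Hilbert series of a shuffle algebra with refined wheel conditions, and that this algebra is generated by one-column elements. Theorem \ref{thm:span} is the $\hbar=0$ counterpart of their result, and its proof follows their argument. Jindal and Negu\c{t} \cite{JN} study this shuffle algebra as a cohomological Hall algebra, and they express Kac polynomials as dimensions of spaces of polynomials. Davison and Hennecart \cite{DH} show that preprojective BPS cohomology is generated by tautological classes.

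Conformal algebras inside lattice vertex algebras were studied by Roitman \cite{Roitman}. Dotsenko and Mozgovoy \cite{DM} used the quotient of such a structure by translations to recover Donaldson--Thomas invariants of symmetric quivers. Our cobracket is modelled on the first-order term of Drinfeld's coproduct for currents. The Laplacian argument of \S\ref{sec:cusp} is that of Kostant \cite{Kostant} and Garland--Lepowsky \cite{GL}.

Our arguments recover, for quivers without loops, the nonnegativity of $A_{Q,d}$ and $C_{Q,d}$. Those results are due to \cite{HLRV} and \cite{DHS}. The new results are the inequalities above.

\section{Preliminaries}

We work over $\CC$, and we fix a total order on $I$.

\subsection{Combinatorial preliminaries}

\subsubsection{Roots}
Let $\al_i$ be the standard basis of $\ZZ^I$. Put $c_{ii}=2$ and $c_{ij}=-a_{ij}$ for $i\neq j$, and define a symmetric form by $(\al_i,\al_j)=c_{ij}$. Thus $p_Q(d)=1-\frac12(d,d)$. We write $|d|=\sum_i d_i$. The \emph{fundamental region} $\cF$ consists of the nonzero $d\in\NN^I$ with connected support such that $(d,\al_i)\leq 0$ for all $i$.

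\begin{Lemma}\label{lem:roots}
Let $d\in\cF$ with $(d,d)<0$. Suppose that $d=\beta_1+\dots+\beta_m$, where $m\geq 2$ and each $\beta_r$ is a simple root or lies in $\cF$. Then $(d,d)<\sum_r(\beta_r,\beta_r)$.
\end{Lemma}

\begin{proof}
The difference of the two sides is $\sum_r(\beta_r,d-\beta_r)$. A term is at most $-2$ if $\beta_r$ is simple, and at most $0$ if $\beta_r\in\cF$.

Suppose that all terms vanish. Then each $\beta_r$ lies in $\cF$ and is orthogonal to $\al_i$ for all $i\in\supp(d-\beta_r)$. So no vertex of $\supp d\setminus\supp\beta_r$ is adjacent to $\supp\beta_r$. By connectedness, $\supp\beta_r=\supp d$ for every $r$. Since $m\geq2$, we also get $\supp(d-\beta_r)=\supp d$. Hence $(\beta_r,d)=0$ for all $r$, contradicting $(d,d)<0$.
\end{proof}

\subsubsection{Variables and multipartitions}
For $d\in\NN^I$ we use variables $x_u$ indexed by the pairs $u=(i,r)$ with $1\leq r\leq d_i$, ordered lexicographically. We call $i$ the \emph{colour} of $u$. We write $c_{uv}=c_{ij}$ if $u,v$ have colours $i,j$. A function is \emph{symmetric} if it is invariant under colour-preserving permutations of the variables. The ring of symmetric polynomials is denoted $\Lambda_d$.

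A multipartition $\la$ of $d$ is a tuple of partitions $\la_i$ of $d_i$. We call its parts \emph{strings}. A string $s$ has a colour and a length $k_s$, and we list the strings by colour and then by decreasing length. Let $m_{i,k}$ be the number of strings of colour $i$ and length $k$. Set
\[
N(\la)=\tfrac12\sum_{s,t}c_{st}\min(k_s,k_t),\qquad b_\la(q)=\prod_{i,k}\prod_{r=1}^{m_{i,k}}(1-q^r).
\]

\subsection{Hua's formula and cuspidal polynomials}\label{ssec:cusp}
We write $\Exp\big(\sum e_{d,n}q^nz^d\big)=\prod(1-q^nz^d)^{-e_{d,n}}$. Hua's formula \cite[Theorem 4.9]{Hua}, with $q$ replaced by $q^{-1}$, is the following identity in $\ZZ(\!(q)\!)[\![z_i:i\in I]\!]$:
\begin{equation}\label{eq:Hua}
\sum_{d}\sum_{\la\vdash d}\frac{q^{N(\la)}}{b_\la(q)}\,z^d=\Exp\Big(\frac{q}{1-q}\sum_{d\neq0}A_{Q,d}(q^{-1})z^d\Big).
\end{equation}

The cuspidal polynomials are given by
\begin{equation}\label{eq:defC}
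C_{Q,d}(q)=\begin{cases}
1&\text{if $d$ is a simple root},\\
q&\text{if $d\in\cF$ and $(d,d)=0$},\\
-[z^d]\Exp\big(-\sum_{e\neq 0}A_{Q,e}(q)z^e\big)&\text{if $d\in\cF$ and $(d,d)<0$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
We take \eqref{eq:defC} as the definition. To compare with \cite{BS,DHS}, recall that there the $C_{Q,d}$ are the graded multiplicities of the simple roots of a Borcherds algebra whose graded root multiplicities are the $A_{Q,d}$. Its imaginary simple roots lie in $\cF$, and the isotropic ones have multiplicity $q$. The third line of \eqref{eq:defC} is then the coefficient of $z^d$ in the denominator formula \cite{Borcherds}. Indeed, for $d\in\cF$ only the identity element of the Weyl group contributes to this coefficient. If $(d,d)<0$, Lemma \ref{lem:roots} excludes sums of two or more mutually orthogonal simple roots.

\subsection{Vertex algebras}
We refer to \cite{KacVA} for vertex algebras and Lie conformal algebras. We write $\vac$ for the vacuum, $\partial$ for the translation operator, and $a(x)=\sum_n a_{(n)}x^{-n-1}$ for the field of $a$. Skew-symmetry states that
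\begin{equation}\label{eq:skew}
a_{(n)}b=\sum_{m\geq0}\frac{(-1)^{n+m+1}}{m!}\,\partial^m\big(b_{(n+m)}a\big).
\end{equation}

For a Lie conformal algebra $L$, the quotient $L/\partial L$ is a Lie algebra under $a_{(0)}b$. The enveloping vertex algebra $U(L)$ contains $L$, and conformal homomorphisms from $L$ to a vertex algebra extend uniquely to $U(L)$. By the PBW theorem, the products $a^1_{(-1)}\cdots a^m_{(-1)}\vac$ with $a^r\in L$ span $U(L)$, and the filtration by $m$ has associated graded $\Sym L$; see \cite[\S4.7]{KacVA} and \cite{BK}.

\subsubsection{Correlation functions}
A \emph{marked} vertex algebra is a vertex algebra $W$ graded by a charge in $\ZZ^I$ and a weight in $\ZZ$, together with elements $e_i$ of charge $\al_i$ and weight $1$. Our convention is that $\wt(a_{(n)}b)=\wt a+\wt b-n-1$.

Let $\varphi$ be a linear form on the part of $W$ of charge $d$ and weight $w$, and let $\al_{i_1}+\dots+\al_{i_n}=d$. By locality, the series
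\[
\big\langle\varphi,\,e_{i_1}(x_1)\cdots e_{i_n}(x_n)\vac\big\rangle
\]
is the expansion for $|x_1|\gg\dots\gg|x_n|$ of a rational function, which does not depend on the order of the fields. We thus obtain a symmetric rational function $F_\varphi$, homogeneous of degree $w-|d|$. Accordingly, we define the \emph{weight} of a homogeneous function in $|d|$ variables to be its degree plus $|d|$. Let $\Cor(W)$ be the span of all the $F_\varphi$.

\begin{Lemma}\label{lem:cor}
Let $W$ and $W'$ be marked vertex algebras, with $W$ generated by the $e_i$.
\begin{enumerate}
\item The map $\varphi\mapsto F_\varphi$ identifies the graded dual of $W$ with $\Cor(W)$.
\item There is a homomorphism $W\to W'$ with $e_i\mapsto e_i$ if and only if $\Cor(W')\subseteq\Cor(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The monomials $(e_{i_1})_{(r_1)}\cdots(e_{i_n})_{(r_n)}\vac$ span $W$. The value of $\varphi$ on such a monomial is a coefficient of an expansion of $F_\varphi$. This proves (1). It also shows that if $\Cor(W')\subseteq\Cor(W)$, then every linear relation among the monomials in $W$ holds in $W'$. The resulting linear map preserves the vacuum and intertwines the fields of the generators, so it is a homomorphism. The converse follows by pulling back linear forms.
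\end{proof}

\subsubsection{The lattice vertex algebra}
Let $V$ be the vertex algebra of the even lattice $\ZZ^I$ with the form $(\,,\,)$. If the form is degenerate, embed $\ZZ^I$ in a nondegenerate even lattice and take the evident subalgebra. The part of charge $d$ is
\[
V_d=Me^d,\qquad M=\CC[\al_i(-m):i\in I,\ m\geq1].
\]
Here $e^d$ has weight $\frac12(d,d)$ and $\al_i(-m)$ has weight $m$. We mark $V$ by $e_i=e^{\al_i}$, and we put $h_\al=\al(-1)\vac$ and $h_i=h_{\al_i}$. The basic formula is
\begin{equation}\label{eq:lattice}
e_{i_1}(x_1)\cdots e_{i_n}(x_n)\vac=\pm\prod_{u<v}(x_u-x_v)^{c_{i_ui_v}}\exp\Big(\sum_{u}\sum_{m\geq1}\al_{i_u}(-m)\frac{x_u^m}{m}\Big)e^d .
\end{equation}
Since power sums generate $\Lambda_d$, the part of $\Cor(V)$ of charge $d$ is
\[
\Lambda_d\,\Omega_d,\qquad\text{where }\ \Omega_d=\prod_{u<v}(x_u-x_v)^{c_{uv}}.
\]
We call the elements of $\Lambda_d\Omega_d$ \emph{one-column functions}.

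\section{Symmetric functions with bounded poles}\label{sec:poles}

\subsection{The pole conditions}
Let $R_d$ be the space of symmetric rational functions whose poles lie on the diagonals $x_u=x_v$ with $u,v$ of \emph{different} colours. For $f\in R_{d'}$ and $g\in R_{d''}$, define $f*g\in R_{d'+d''}$ by
\[
f*g=\sum_{A\sqcup B}f(x_A)\,g(x_B).
\]
The sum runs over all decompositions of the set of variables into subsets with colour contents $d'$ and $d''$.

\begin{Definition}\label{def:S}
Let $\cS_{Q,d}$ be the space of $f\in R_d$ with the following property. For all $i\neq j$ and $k,l\geq1$, if we set $k$ variables of colour $i$ equal to $y$ and $l$ variables of colour $j$ equal to $y'$, then the result has a pole of order at most $a_{ij}\min(k,l)$ along $y=y'$. We put $\cS_Q=\bigoplus_d\cS_{Q,d}$.
\end{Definition}

It is immediate from the definition that
\begin{equation}\label{eq:Smono}
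Q\leq Q'\ \Longrightarrow\ \cS_Q\subseteq\cS_{Q'},\qquad\qquad \cS_{Q_1}\cap\cS_{Q_2}=\cS_{Q_1\wedge Q_2}.
\end{equation}

\begin{Theorem}\label{thm:span}
The space $\cS_Q$ is the span of all products of one-column functions. Its Hilbert series with respect to charge and weight is the left side of \eqref{eq:Hua}.
\end{Theorem}

\begin{proof}
A one-column function vanishes when two variables of the same colour coincide. Consider the specialization of Definition \ref{def:S} applied to a product of such functions. A summand survives only if the $k$ variables lie in distinct factors, and likewise the $l$ variables. At most $\min(k,l)$ factors then involve both $y$ and $y'$, and each of them has a pole of order at most $a_{ij}$. So all products lie in $\cS_Q$.

For a multipartition $\la$ of $d$, define $f|_\la$ by dividing the variables among the strings and setting the $k_s$ variables of the string $s$ equal to $y_s$. Order the multipartitions of $d$ lexicographically, comparing the colours in increasing order. Put
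\[
F_\la=\{f\in\cS_{Q,d}:\ f|_\mu=0\text{ for all }\mu>\la\}.
\]
These spaces form a finite filtration of $\cS_{Q,d}$. The map $f\mapsto f|_\la$ is injective on the graded piece indexed by $\la$. For the smallest $\la$ this is because the map only renames the variables. Let
\[
G_\la=\prod_{s<t}(y_s-y_t)^{c_{st}\min(k_s,k_t)},
\]
and let $\Lambda_\la$ be the ring of polynomials in the $y_s$ that are invariant under permutations of strings of equal colour and length. We make two claims:
\begin{enumerate}
\item if $f\in F_\la$, then $f|_\la\in\Lambda_\la G_\la$;
\item every element of $\Lambda_\la G_\la$ equals $f|_\la$ for some $f\in F_\la$ in the span of products of one-column functions.
\end{enumerate}
The ring $\Lambda_\la$ has Hilbert series $1/b_\la(q)$, and $\deg G_\la+|d|=N(\la)$. So the theorem follows from these claims.

To prove (1), note that the poles between strings of different colours are bounded as required, by Definition \ref{def:S}. Let $s$ be a string of colour $i$. Let $g$ be obtained from $f$ by specializing only the strings up to and including $s$, and let $x$ be a remaining variable of colour $i$. Setting $x=y_s$ in $g$ gives $f|_\mu$ for some $\mu>\la$, so the result is zero. Differentiating this identity in $y_s$ and using the symmetry of $f$, we see that $\partial g/\partial x$ also vanishes at $x=y_s$. Thus $g$ is divisible by $(x-y_s)^2$ for every such $x$. For a later string $t$ of colour $i$ we have $k_t\leq k_s$, and $f|_\la$ is divisible by $(y_t-y_s)^{2k_t}$. This proves (1).

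To prove (2), let $d^r$ be the colour content of the set of strings of length at least $r$. Consider
\[
f=(P_1\Omega_{d^1})*(P_2\Omega_{d^2})*\cdots,\qquad P_r\in\Lambda_{d^r}.
\]
A summand of $f|_\mu$ survives only if each factor contains at most one variable from each string of $\mu$. In that case, for all $i$ and $n$,
\[
\mu_{i,1}+\dots+\mu_{i,n}\leq\sum_r\min(n,d^r_i)=\la_{i,1}+\dots+\la_{i,n}.
\]
Hence $f\in F_\la$. If $\mu=\la$, then all these inequalities are equalities. This forces the $r$-th factor to contain exactly one variable from each string of length at least $r$. Therefore
\[
f|_\la=\prod_s k_s!\cdot G_\la\cdot\prod_rP_r(y_s:k_s\geq r).
\]
The products $\prod_rP_r(y_s:k_s\geq r)$ span a subring of $\Lambda_\la$. It contains the power sums over the strings of a given colour and length $r$, as these are differences of the power sums for $k_s\geq r$ and for $k_s\geq r+1$. So this subring is all of $\Lambda_\la$.
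\end{proof}

\subsection{A bracket}
The next lemma is needed only in \S\ref{sec:cobracket}.

\begin{Lemma}\label{lem:bracket}
If $f$ and $g$ are one-column functions, then $\cS_Q$ contains
\[
\{f,g\}=\sum_{A\sqcup B}f(x_A)\,g(x_B)\sum_{u\in A,\ v\in B}\frac{c_{uv}}{x_v-x_u}.
\]
\end{Lemma}

\begin{proof}
A symmetric function cannot have a simple pole along a diagonal of two variables of the same colour. So $\{f,g\}\in R_d$. Fix $i,j,k,l$ as in Definition \ref{def:S}, and put $a=a_{ij}$. If $a=0$ there is no pole to consider, so assume $a\geq1$. Let $K$ be the set of the $k+l$ variables being specialized. We fix generic values for $y$ and for the variables outside $K$.

Group the summands according to how the variables outside $K$ are divided between $A$ and $B$. Each group has the form
\begin{equation}\label{eq:group}
\sum_{A\sqcup B=K}\Omega(x_A)\,\Omega(x_B)\Big(\varphi(x_A;x_B)\sum_{u\in A,\ v\in B}\frac{c_{uv}}{x_v-x_u}+\psi(x_A;x_B)\Big).
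\end{equation}
Here $A$ and $B$ have fixed colour contents $(k',l')$ and $(k'',l'')$. The functions $\varphi$ and $\psi$ are symmetric in $x_A$ and in $x_B$, and they are regular at the point where all variables equal $y$. Expanding at this point, we may assume that one of them is zero and the other is a homogeneous polynomial in the $x_u-y$. Then \eqref{eq:group} is homogeneous, and by symmetry it is regular along the diagonals of equal colour. Its specialization is therefore a constant times $(y'-y)^{D}$, where $D$ is its degree.

Let $n=k'(k'-1)+k''(k''-1)+l'(l'-1)+l''(l''-1)$. Approach the specialized point along a generic line with parameter $t$. Each summand of \eqref{eq:group} is $O(t^{n-1})$. As $n$ is even, the specialization vanishes unless $n=0$. So assume that $k',k'',l',l''\leq1$.

Put $\nu=k'l'+k''l''$, so that $\nu\leq\min(k,l)$. We have $D\geq-a\nu-1$, with equality only when $\varphi$ is a nonzero constant. Thus $D\geq-a\min(k,l)$ unless $\nu=\min(k,l)$ and $\varphi$ is a nonzero constant. We check that the specialization vanishes in these remaining cases, taking $\varphi=1$.

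If $(k,l)=(1,1)$, then $A$ or $B$ is empty and the inner sum is zero. If $(k,l)=(2,2)$, then $A$ and $B$ have the same content, and exchanging them shows that \eqref{eq:group} is zero. If $(k,l)=(2,1)$, call the variables $x_1,x_2,w$. Up to sign, \eqref{eq:group} is
\[
\frac{1}{(x_1-w)^{a}}\Big(\frac{2}{x_2-x_1}-\frac{a}{x_2-w}\Big)+\frac{1}{(x_2-w)^{a}}\Big(\frac{2}{x_1-x_2}-\frac{a}{x_1-w}\Big).
\]
At $x_1=x_2=y$ this equals $2a(y-w)^{-a-1}-2a(y-w)^{-a-1}=0$. The case $(k,l)=(1,2)$ is the same.
\end{proof}

\section{Lie algebras and the addition of arrows}\label{sec:lie}

\subsection{The Lie algebra $\fg_Q$}
Let $L=L_Q\subseteq V$ be the Lie conformal algebra generated by the $e_i$. By the commutator formula, it is spanned over $\CC[\partial]$ by the vectors
\begin{equation}\label{eq:words}
(e_{i_1})_{(r_1)}\cdots(e_{i_{n-1}})_{(r_{n-1})}e_{i_n},\qquad r_1,\dots,r_{n-1}\geq0.
\end{equation}
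We define
\[
\fg=\fg_Q=L/\partial L .
\]
We say that an element of $\fg$ of weight $1-j$ has \emph{degree} $j$. The vector \eqref{eq:words} has degree $\sum_u r_u$, and $\fg$ is a Lie algebra graded by charge and degree.

\begin{Theorem}\label{thm:char}
We have $\Cor(U(L_Q))=\cS_Q$. The dimension of the part of $\fg_Q$ of charge $d$ and degree $j$ is the coefficient of $q^j$ in $A_{Q,d}(q)$.
\end{Theorem}

We first record a property of $\partial$. Fix a nonzero $d\in\NN^I$ and a vertex $i$ with $d_i>0$, and identify $V_d$ with $M$. Then $\partial$ is the sum of the derivation $\al_j(-m)\mapsto m\,\al_j(-m-1)$ and multiplication by $\sum_jd_j\al_j(-1)$. Let $\xi$ be the partial derivative with respect to $\al_i(-1)$. Neither operator depends on $Q$. We have $[\xi,\partial]=d_i\neq0$, and $\xi$ is locally nilpotent. It follows that every subspace $P\subseteq M$ stable under $\partial$ and $\xi$ satisfies
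\begin{equation}\label{eq:weyl}
P=\CC[\partial]\otimes(P\cap\ker\xi).
\end{equation}
In particular, $\partial$ is injective on $V_d$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
For each $n\geq1$, the diagonal map $a\mapsto\sum\vac\otimes\dots\otimes a\otimes\dots\otimes\vac$ on $L$ extends to a homomorphism $U(L)\to V^{\otimes n}$. With the diagonal marking, $\Cor(V^{\otimes n})$ is the span of the products of $n$ one-column functions, where the constant function of charge $0$ is allowed as a factor.

These homomorphisms are jointly injective. Indeed, let $u\neq0$ have PBW degree $n\geq1$, and project its image in $V^{\otimes n}$ to the tensors in which every factor has nonzero charge. The result is the symmetrization of the symbol of $u$ in $\Sym^nL$, which is nonzero. The bigraded pieces of $U(L)$ are finite-dimensional, so their duals are spanned by forms pulled back from the $V^{\otimes n}$. By Theorem \ref{thm:span} we get $\Cor(U(L))=\cS_Q$.

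By Lemma \ref{lem:cor}(1) and the PBW theorem, the Hilbert series of $\cS_Q$ is obtained by applying $\Exp$ to that of $L$. Comparing Theorem \ref{thm:span} with \eqref{eq:Hua}, we find that the weight series of $L_d$ is $qA_{Q,d}(q^{-1})/(1-q)$. As $\partial$ is injective on $L_d$, the weight series of $\fg_d$ is $qA_{Q,d}(q^{-1})$.
\end{proof}

\subsection{Surjections}

\begin{Theorem}\label{thm:surj}
\mbox{}
\begin{enumerate}
\item If $Q\leq Q'$, there is a surjection $\fg_{Q'}\twoheadrightarrow\fg_Q$ of Lie algebras which preserves charge and degree.
\item Let $J_1$ and $J_2$ be the kernels of the maps from $\fg_{Q_1\vee Q_2}$ to $\fg_{Q_1}$ and $\fg_{Q_2}$. Then $\fg_{Q_1\vee Q_2}/(J_1+J_2)\cong\fg_{Q_1\wedge Q_2}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:Smono}, Theorem \ref{thm:char} and Lemma \ref{lem:cor}, there is a homomorphism $U(L_{Q'})\to U(L_Q)$ with $e_i\mapsto e_i$. It restricts to a surjection $L_{Q'}\to L_Q$. Dividing by the image of $\partial$ gives (1).

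For (2), let $I_1,I_2\subseteq L_{Q_1\vee Q_2}$ be the kernels of the maps to $L_{Q_1}$ and $L_{Q_2}$. Put $\bar L=L_{Q_1\vee Q_2}/(I_1+I_2)$. There is a homomorphism $\bar L\to L_{Q_1\wedge Q_2}$ with $e_i\mapsto e_i$. On the other hand, $U(\bar L)$ is a quotient of both $U(L_{Q_1})$ and $U(L_{Q_2})$, so
\[
\Cor(U(\bar L))\subseteq\cS_{Q_1}\cap\cS_{Q_2}=\cS_{Q_1\wedge Q_2}.
\]
Lemma \ref{lem:cor} now gives a homomorphism $L_{Q_1\wedge Q_2}\to\bar L$ with $e_i\mapsto e_i$. The two maps are mutually inverse. Dividing by the image of $\partial$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first inequality follows from Theorems \ref{thm:char} and \ref{thm:surj}(1).

For the second, we view $L_{Q,d}$ and $L_{Q',d}$ as subspaces of the same ring $M$. Set $x_n=0$ in \eqref{eq:lattice}. By \eqref{eq:words}, the space $L_{Q,d}$ is spanned over $\CC[\partial]$ by the elements
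\begin{equation}\label{eq:res}
\Res_{x_1,\dots,x_{n-1}}\ P(x_1,\dots,x_{n-1})\prod_{u<v}(x_u-x_v)^{c_{i_ui_v}}\exp\Big(\sum_{u}\sum_{m\geq1}\al_{i_u}(-m)\frac{x_u^m}{m}\Big),
\end{equation}
where $P$ runs over all polynomials and $\al_{i_1}+\dots+\al_{i_n}=d$. Passing from $Q$ to $Q'$ divides the product in \eqref{eq:res} by a polynomial. Multiplying $P$ by this polynomial recovers the original element. Hence $L_{Q,d}\subseteq L_{Q',d}$.

The operator $\xi$ acts on \eqref{eq:res} by multiplying $P$ by the sum of the variables of colour $i$. So both subspaces are stable under $\xi$. By \eqref{eq:weyl},
\[
\fg_{Q,d}\cong L_{Q,d}\cap\ker\xi\ \subseteq\ L_{Q',d}\cap\ker\xi\cong\fg_{Q',d}.
\]
This inclusion preserves the weight in $M$. An element of $\fg_{Q,d}$ of degree $j$ has weight $1-j-\frac12(d,d)=p_Q(d)-j$ in $M$. The second inequality follows.
\end{proof}

\section{The cobracket}\label{sec:cobracket}

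Write $x\cdot\omega$ for the adjoint action of $x\in\fg$ on a tensor $\omega$. In this section we prove the following.

\begin{Theorem}\label{thm:delta}
There is a linear map $\delta:\fg\to\bigwedge^2\fg$, preserving charge, such that
\begin{equation}\label{eq:cocycle}
\delta[x,y]=x\cdot\delta y-y\cdot\delta x+(\al,\beta)\,x\wedge y\qquad\text{for all }x\in\fg_\al,\ y\in\fg_\beta .
\end{equation}
\end{Theorem}

\subsection{Adjoining the Cartan part}
Let $\widehat L\subseteq V$ be the sum of $L$ and the span of $\vac$ and all $\partial^mh_i$. We have
\[
[(h_i)_{(m)},(e_j)_{(n)}]=c_{ij}(e_j)_{(m+n)},\qquad (h_i)_{(m)}e_j=\delta_{m,0}\,c_{ij}e_j\quad(m\geq0).
\]
So $(h_i)_{(m)}$ preserves $L$ for $m\geq0$. Together with \eqref{eq:skew}, this shows that $\widehat L$ is a Lie conformal algebra and that $L$ is an ideal in it. We have
\[
\widehat L/\partial\widehat L=\fg\oplus\fh\oplus\CC\vac,
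\]
where $\fh$ is the span of the $h_i$. Here $\vac$ is central, and $[h_\beta,x]=(\beta,\al)x$ for $x\in\fg_\al$.

\subsection{Deforming the diagonal map}
For $a\in L$ put $a^\dg=a\otimes\vac+\vac\otimes a$. Consider the vertex algebra $W=(V\otimes V)[\epsilon]/(\epsilon^2)$, where $\epsilon$ has weight $-1$. We mark it by the elements
\[
e_i^\dg+\epsilon\,h_i\otimes e_i .
\]

\begin{Lemma}\label{lem:deform}
We have $\Cor(W)\subseteq\cS_Q$.
\end{Lemma}

\begin{proof}
The coefficient of $\epsilon^0$ in a product of the marked fields gives products of two one-column functions. The coefficient of $\epsilon^1$, applied to the vacuum, is
\[
\sum_{A\sqcup B}\ \sum_{v\in B}\Big(h_{i_v}(x_v)\prod_{u\in A}e_{i_u}(x_u)\vac\Big)\otimes\Big(\prod_{u\in B}e_{i_u}(x_u)\vac\Big),
\]
in the sense of rational matrix coefficients. In the first tensor factor, the field $h_{i_v}(x_v)$ can be replaced by the operator
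\[
\sum_{u\in A}\frac{c_{uv}}{x_v-x_u}+\sum_{m\geq1}\al_{i_v}(-m)\,x_v^{m-1}.
\]
The first sum contributes functions $\{f,g\}$ with $f,g$ one-column. The second sum contributes products of two one-column functions, since summing over $v\in B$ produces power sums in $x_B$. We conclude by Lemma \ref{lem:bracket} and Theorem \ref{thm:span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
By Lemmas \ref{lem:deform} and \ref{lem:cor} and Theorem \ref{thm:char}, there is a homomorphism $U(L)\to W$ respecting the markings. On $L$ it has the form $a\mapsto a^\dg+\epsilon\,\theta(a)$. The map $\theta$ commutes with $\partial$, and it satisfies $\theta(e_i)=h_i\otimes e_i$ and
\begin{equation}\label{eq:theta}
\theta(a_{(n)}b)=a^\dg_{(n)}\theta(b)+\sum_{m\geq0}\frac{(-1)^{n+m+1}}{m!}\,\partial^m\big(b^\dg_{(n+m)}\theta(a)\big)\qquad(n\geq0).
\end{equation}
Here we have rewritten $\theta(a)_{(n)}b^\dg$ using \eqref{eq:skew}. Since $L$ is generated by the $e_i$, it follows that $\theta(L)\subseteq\widehat L\otimes L$.

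Let $\pi:\widehat L\to\fh$ be the projection which kills $L$, the vacuum, and $\partial\widehat L$. We claim that
\begin{equation}\label{eq:pi}
(\pi\otimes1)\,\theta(a)=h_\al\otimes a\qquad\text{for }a\in L_\al .
\end{equation}
This holds for the $e_i$. The map $\pi\otimes1$ intertwines $\partial$ with $1\otimes\partial$. Because $L$ is an ideal, it also intertwines $a^\dg_{(n)}$ with $1\otimes a_{(n)}$ for $n\geq0$. So \eqref{eq:pi} is preserved by $\partial$, and by \eqref{eq:theta} and \eqref{eq:skew} it is preserved by $n$-th products. This proves the claim.

Now divide each tensor factor by the image of $\partial$. We obtain a map $\bar\theta:\fg\to(\fg\oplus\fh\oplus\CC\vac)\otimes\fg$. Taking $n=0$ in \eqref{eq:theta} gives
\[
\bar\theta[x,y]=x\cdot\bar\theta y-y\cdot\bar\theta x .
\]
By \eqref{eq:pi}, for $x\in\fg_\al$ we can write $\bar\theta x=\delta_0x+h_\al\otimes x+\vac\otimes\kappa(x)$ with $\delta_0x\in\fg\otimes\fg$. The component of the last displayed identity in $\fg\otimes\fg$ is
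\[
\delta_0[x,y]=x\cdot\delta_0y-y\cdot\delta_0x-(\al,\beta)(x\otimes y-y\otimes x).
\]
We take $\delta$ to be $-\frac12\delta_0$, followed by the map $x\otimes y\mapsto x\wedge y$.
\end{proof}

\section{Cuspidal polynomials and generators}\label{sec:cusp}

Put $\fg^\ab=\fg/[\fg,\fg]$. The remaining results of the introduction will follow from the next theorem.

\begin{Theorem}\label{thm:gen}
The dimension of the part of $\fg^\ab_Q$ of charge $d$ and degree $j$ is the coefficient of $q^j$ in $C_{Q,d}(q)$.
\end{Theorem}

\subsection{The charges of the generators}

\begin{Lemma}\label{lem:charges}
If $\fg^\ab_d\neq0$, then $d$ is a simple root or $d\in\cF$.
\end{Lemma}

\begin{proof}
By \eqref{eq:lattice}, the vector \eqref{eq:words} vanishes unless each vertex $i_u$ with $u<n$ is adjacent to a later vertex $i_v$. So $L_d=0$ unless $d$ has connected support, and $L_{m\al_i}=0$ for $m\geq2$.

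Suppose that $d$ is not a multiple of $\al_i$. The zero modes of $e^{\al_i}$, $h_i$ and $e^{-\al_i}$ are derivations of $V$ which commute with $\partial$, preserve weight, and span a copy of $\mathfrak{sl}_2$. The zero mode of $e^{-\al_i}$ kills $e_j$ for $j\neq i$ and sends $e_i$ to $\pm h_i$. It therefore maps $L$ into $\widehat L$. It follows that $\bigoplus_m\fg_{d+m\al_i}$ is an $\mathfrak{sl}_2$-module. Its part of any fixed weight is finite-dimensional, because the lowest weight of $V_{d+m\al_i}$ tends to infinity with $|m|$. If $(d,\al_i)>0$, then $\mathfrak{sl}_2$-theory gives $\fg_d=[e_i,\fg_{d-\al_i}]$, and so $\fg^\ab_d=0$.
\end{proof}

\subsection{The Laplacian}
For $\omega\in\bigwedge\fg$, let $\varepsilon_\omega$ denote left multiplication by $\omega$. The Chevalley--Eilenberg boundary $b$ is determined by $b(1)=0$ and $b\varepsilon_x+\varepsilon_xb=\ad_x$. Thus $b(x\wedge y)=[x,y]$. Define $D:\fg\to\fg$ by
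\[
Dx=\tfrac12(\al,\al)x-b\delta x\qquad(x\in\fg_\al).
\]
Applying $b$ to \eqref{eq:cocycle} shows that $D$ is a derivation of $\fg$. We extend $D$ to an even derivation and $\delta$ to an odd derivation of $\bigwedge\fg$. Then $D$ commutes with $b$.

\begin{Lemma}\label{lem:laplace}
On the part of $\bigwedge\fg$ of charge $d$, we have $b\delta+\delta b=\frac12(d,d)-D$.
\end{Lemma}

\begin{proof}
Both sides kill $1$, so it is enough to compare their commutators with $\varepsilon_x$ for $x\in\fg_\al$. Let $T_\al$ be the operator which acts on charge $d$ by the scalar $(\al,d)$. The commutator of the right side with $\varepsilon_x$ is $\varepsilon_{b\delta x}+\varepsilon_xT_\al$.

Write $\delta x=\sum y\wedge y'$. The commutator of the left side with $\varepsilon_x$ is $[b,\varepsilon_{\delta x}]+[\delta,\ad_x]$. From the definition of $b$,
\[
[b,\varepsilon_{\delta x}]=\varepsilon_{b\delta x}+\sum(\varepsilon_{y'}\ad_y-\varepsilon_y\ad_{y'}).
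\]
We also have
\[
[\delta,\ad_x]=\varepsilon_xT_\al-\sum(\varepsilon_{y'}\ad_y-\varepsilon_y\ad_{y'}),
\]
since both sides are odd derivations and they agree on $\fg$ by \eqref{eq:cocycle}. Adding these two formulas proves the lemma.
\end{proof}

\begin{Proposition}\label{prop:vanish}
If $d\in\cF$ and $(d,d)<0$, then $H_n(\fg)_d=0$ for all $n\geq2$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:laplace}, $D$ acts on $H_n(\fg)_d$ by the scalar $\frac12(d,d)$.

By its definition, $D$ acts on $\fg^\ab_\beta$ by $\frac12(\beta,\beta)$. The lower central series of $\fg$ is finite in each charge, and its graded pieces are quotients of tensor powers of $\fg^\ab$. Therefore every eigenvalue of $D$ on $(\bigwedge^n\fg)_d$ has the form $\frac12\sum_{r=1}^m(\beta_r,\beta_r)$, where $m\geq n$, $\sum_r\beta_r=d$ and $\fg^\ab_{\beta_r}\neq0$. For $n\geq2$, such a number is strictly larger than $\frac12(d,d)$ by Lemmas \ref{lem:charges} and \ref{lem:roots}.
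\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We go through the cases of \eqref{eq:defC}. If $d=\al_i$, then $\fg^\ab_d=\CC e_i$. If $d$ is neither simple nor in $\cF$, we use Lemma \ref{lem:charges}.

Suppose that $d\in\cF$ and $(d,d)<0$. By Theorem \ref{thm:char}, the series $\Exp(-\sum_eA_{Q,e}(q)z^e)$ is the graded Euler characteristic of $\bigwedge\fg$, and hence of $H_\bullet(\fg)$. By Proposition \ref{prop:vanish}, its coefficient of $z^d$ is minus the graded dimension of $H_1(\fg)_d=\fg^\ab_d$.

Finally, suppose that $d\in\cF$ and $(d,d)=0$. The support of $d$ is then an extended Dynkin diagram, and we may assume that it is all of $Q$. Let $\eta$ be the minimal imaginary root, so that $d=k\eta$. The nonzero Kac polynomials of $Q$ are $1$ for the real roots and $q+|I|-1$ for the multiples of $\eta$. By \eqref{eq:words}, the degree zero part of $\fg$ is generated by the $e_i$, so it contributes nothing to $\fg^\ab_d$. The part of positive degree lies in degree $1$. It has one basis vector in each charge $m\eta$ with $m\geq1$, namely the weight zero vector $e^{m\eta}$. Since $\eta$ is orthogonal to all of $\ZZ^I$, the zero mode of $e^{m\eta}$ acts by zero on $V$. So these vectors are central, and none of them lies in $[\fg,\fg]$. Thus $\fg^\ab_d$ has graded dimension $q$.
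\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The surjection of Theorem \ref{thm:surj}(1) induces a surjection $\fg^\ab_{Q'}\twoheadrightarrow\fg_Q^\ab$ which preserves charge and degree. Now apply Theorem \ref{thm:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
For subspaces $X_1,X_2$ of a finite-dimensional vector space $X$, we have
\[
\dim X+\dim X/(X_1+X_2)-\dim X/X_1-\dim X/X_2=\dim(X_1\cap X_2)\geq0 .
\]
Apply this in each charge and degree to the ideals $J_1,J_2\subseteq\fg_{Q_1\vee Q_2}$ of Theorem \ref{thm:surj}(2). By Theorem \ref{thm:char}, this gives the inequality for Kac polynomials. Then apply it to the images of $J_1$ and $J_2$ in $\fg^\ab_{Q_1\vee Q_2}$. By Theorem \ref{thm:gen}, this gives the inequality for cuspidal polynomials.
\end{proof}

\end{document}
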